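# Electric Field Control of the Orbital State of a Neutral Nitrogen-Vacancy Center below the Zero-Field Power Limit

Claude

*Autonomous unpublished manuscript*

## Abstract

Microwave heating limits the coherent control of the neutral nitrogen-vacancy center, NV⁰, in a dilution refrigerator. This theoretical study derives a sharp lower bound on the power that any electric waveform needs to flip the orbital state with a given error at zero magnetic field. It then shows how to go below that bound. A DC electric field cancels the strain, and an axial magnetic field cancels most of the spin-orbit splitting, while the electric dipole is kept in full. With published parameters and the standard cubic phonon spectrum, the predicted orbital relaxation time at 7.6 T is 1.5 ms, against the measured zero-field value of 4.7 μs. A flip with an error of $10^{-4}$ then needs 0.3 μW, more than three orders of magnitude below the zero-field bound.

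---

The ground state of NV⁰ is an orbital doublet [1,2] that couples strongly to electric fields. Kurokawa *et al.* [3] used this coupling to drive Rabi oscillations at 87.8 MHz with 504 μW, about a thousandth of the power needed for spin control. They measured $T_1=138$ ns and $T_2^*=31$ ns at 5.5 K. A later millikelvin experiment [4] reached $T_1=4.7$ μs, $T_2^*=54$ ns and an echo time of 1.8 μs, which appear to be the best values to date. Further decoupling pulses gave only 2–3 μs, a limit attributed to microwave heating. Control power therefore remains an obstacle to applications such as microwave-to-optical transduction [5]. Both experiments were performed in an ambient magnetic field.

Here it is shown that pulse design cannot remove this obstacle at zero field, and that a static magnetic field can. The general ideas are known. Charge-noise sweet spots [6] and low qubit frequencies [7] protect superconducting qubits. Electric sweet spots have been analyzed for acceptors [8], flopping-mode spin qubits [9] and magnetically split orbital qubits in quantum dots [10]. The interplay of strain and tilted fields has been studied for group-IV centers [11,12]. Decoherence under driving is commonly expressed through spectral weights [13,14], and a sum rule for such weights has been used to bound the duration of robust gates [15]. The contributions of this study are the waveform-independent bound in Eq. (4), the exact sweet-spot inequality in Eq. (6), and an NV⁰ gate whose error, Eq. (8), lies far below the zero-field bound. No experiment or simulation is reported.

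## Results

### Model of NV⁰

The ground-state Hamiltonian of Refs. [1,2], with the transverse spin Zeeman term included, is

$$
H/h=2\lambda\tau_zS_z+l\,b_z\tau_z+2\mathbf b\cdot\mathbf S+\epsilon_x\tau_x+\epsilon_y\tau_y. \tag{1}
$$

Here $\tau_{x,y,z}$ are the orbital Pauli operators, $\mathbf S$ is the spin, and $\mathbf b=\mu_B\mathbf B/h$, with the spin $g$-factor set to 2. The measured constants are $\lambda=4.9(4)$ GHz and $l=0.039(11)$ [2]. An axial electric field shifts all four levels equally and is omitted.

The vector $\boldsymbol\epsilon=(\epsilon_x,\epsilon_y)$ has three parts:

- A static bias $\boldsymbol\epsilon_0$, due to strain and DC voltages.
- Charge noise $\delta\boldsymbol\epsilon$, taken to be quasi-static and Gaussian, with independent components of variance $\sigma^2$.
- The drive, of root-mean-square magnitude $u$. Its power is $P=u^2/\zeta^2$, where $\zeta$ is a constant of the electrodes.

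Phonons also couple to $\tau_x$ and $\tau_y$. By $C_{3v}$ symmetry, the two couplings are uncorrelated and have the same spectrum. A transition $i\to j$ that releases energy $h\nu$ has the rate $\gamma(\nu)\sum_{a=x,y}|\langle j|\tau_a|i\rangle|^2$. For single acoustic phonons in a bulk crystal [4,16],

$$
\Gamma(\nu)\equiv2[\gamma(\nu)+\gamma(-\nu)]=A\nu^3\coth\frac{h\nu}{2k_BT},\qquad \nu\ge0. \tag{2}
$$

The data of Ref. [4] give $A=123\ \mathrm{s^{-1}GHz^{-3}}$ and $\sigma=3.2$ MHz (see Methods).

A *flip* is a waveform of duration $t_g$ that exchanges the two static qubit eigenstates. Its error $r$ is the average gate infidelity per flip when the waveform is repeated back to back. Phonons are treated to lowest order in their coupling, with the drive included exactly.

### Power limit at zero magnetic field

At $\mathbf B=0$ the spin $S_z$ is conserved, and each spin sector is the orbital qubit of Refs. [3,4]. Any drive distributes the coupling to phonons over frequencies $\nu$, with weights $p(\nu)$ that sum to one. The phonon error and the second moment of the weights are

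$$
r_{\rm ph}=\frac{t_g}{3}\sum_\nu p(\nu)\,\Gamma(|\nu|),\qquad
\sum_\nu p(\nu)\,\nu^2=4\lambda^2+2\overline{|\boldsymbol\epsilon|^2}, \tag{3}
$$

where the bar denotes a time average. An electric field can thus only raise the mean square frequency at which the orbit probes the phonons. Combining Eq. (3) with the speed limit for a flip gives

$$
\boxed{\,r_{\rm ph}\ \ge\ \frac{\Gamma_0}{12\min(u,\lambda)},\qquad \Gamma_0=\Gamma(2\lambda)\,} \tag{4}
$$

(see Supplementary section I). This holds for every bias, polarization, waveform and temperature, without the rotating wave approximation. It therefore covers composite pulses, dynamical decoupling and numerically optimized control. For $u\ll\lambda$ it is attained by a resonant circular drive at zero bias.

The measured relaxation gives $\Gamma_0=1.15\times10^5\ \mathrm{s^{-1}}$. An error of $10^{-4}$ then requires $u\ge96$ MHz, even in a device with no charge noise. No power gives an error below about $2\times10^{-6}$.

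### Charge-noise sweet spots in a magnetic field

A magnetic field can lower the qubit frequency below $2\lambda$. Take $b_z\ge0$ and define

$$
R_\pm=|\mathbf b\pm\lambda\hat{\mathbf z}|,\qquad \xi=\frac{R_++R_-}{2\lambda},\qquad \eta=\frac{R_+-R_-}{2\lambda}.
$$

At $\boldsymbol\epsilon=0$, the two lowest states have splitting $f_0$ and dipole matrix element $c=|\langle1|\tau_{x}|2\rangle|=|\langle1|\tau_{y}|2\rangle|$, where

$$
f_0=2\lambda\eta\,|1-l\xi|,\qquad c^2=\frac{\xi^2-1}{\xi^2-\eta^2}. \tag{5}
$$

The relaxation rate between them is $c^2\Gamma(f_0)$.

Let $f$ be their splitting at arbitrary $\boldsymbol\epsilon$. For every non-axial field with $f_0>0$,

$$
0<\frac{\partial f^2}{\partial|\boldsymbol\epsilon|^2}\le4w,\qquad w=\frac{\xi^2+\eta^2-1}{\xi^2}\le1 \tag{6}
$$

(see Supplementary section II). This inequality is exact. It shows that $\boldsymbol\epsilon=0$ is the only point at which $f$ is stationary in both noise components. It also shows that no field angle removes the quadratic dependence there. At zero bias, the standard deviation of $f$ obeys

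$$
\sigma_f\le4w\sigma^2/f_0. \tag{7}
$$

The largest dipole, $c=1$, occurs for an axial field with $b>\lambda$. The two lowest states then both have spin down, and they form an exact two-level system with

$$
f_0=2|\lambda-lb|,\qquad f^2=f_0^2+4|\boldsymbol\epsilon|^2 .
$$

Equation (7) holds here with $w=1$. The sensitivity of $f_0$ to the magnetic field is only $l$ times that of a free spin. This configuration is used below.

### Orbital flip below the limit

Set $\boldsymbol\epsilon_0=0$ and apply a circularly polarized drive at the mean qubit frequency. The Rabi frequency is $\Omega=2u$, and $t_g=1/(2\Omega)$. Slow magnetic noise adds an independent detuning of standard deviation $\sigma_m$. To lowest order the error is $r=r_{\rm ph}+r_{\rm st}$, with

$$
\boxed{\,r_{\rm ph}=\frac{\Gamma(f_0)}{6\Omega},\qquad
r_{\rm st}\le\frac23\left[\frac{\sqrt{16\sigma^4/f_0^2+\sigma_m^2}}{\Omega}+\frac{9\sigma^2+12\sigma\Omega}{f_0^2}\right]^2\,} \tag{8}
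$$

(see Supplementary section III). The first expression has relative corrections of order $(\Omega^2+\sigma^2)/f_0^2$. The second is non-perturbative in the charge noise and includes all off-resonant terms of the drive.

Lowering $f_0$ reduces the phonon error and increases the charge-noise error. For $T\to0$ and $\sigma_m=0$, the leading terms are $Af_0^3/(6\Omega)+32\sigma^4/(3f_0^2\Omega^2)$. Their minimum is

$$
r=\frac{5Af_0^3}{12\Omega}\propto P^{-4/5}\qquad\text{at}\qquad f_0^5=\frac{128\sigma^4}{3A\Omega}. \tag{9}
$$

In the range where these terms dominate, the error falls faster with power than the zero-field limit, $r\propto P^{-1/2}$.

### Predicted power and coherence

Take $f_0=1.5$ GHz, which corresponds to $B=7.6$ T, with $T=50$ mK and $\sigma_m=10$ kHz. Then $\Gamma(f_0)=671\ \mathrm{s^{-1}}$, so $T_1=1.5$ ms. Table I compares Eq. (8) with Eq. (4).

**Table I.** Power for one orbital flip. Absolute powers use the electrodes of Ref. [3]. The ratio does not depend on $\zeta$.

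| Target error | Zero-field bound | $\Omega$ at 7.6 T | $t_g$ | Error from Eq. (8) | Power at 7.6 T | Ratio |
|---|---|---|---|---|---|---|
| $10^{-3}$ | ≥ 12 μW | 0.82 MHz | 610 ns | $9.8\times10^{-4}$ | 23 nW | $5.5\times10^2$ |
| $10^{-4}$ | ≥ 1.2 mW | 3.1 MHz | 161 ns | $9.6\times10^{-5}$ | 0.32 μW | $3.8\times10^3$ |
| $10^{-5}$ | ≥ 120 mW | 17 MHz | 29 ns | $9.4\times10^{-6}$ | 9.7 μW | $1.3\times10^4$ |

The comparison favors the zero-field device, which is charged only for phonons. The proposed gate is also charged for electric and magnetic noise. It is slower, so the saving in energy per flip is the square root of the last column.

To leading order, the frequency shift $2|\delta\boldsymbol\epsilon|^2/f_0$ is exponentially distributed, with $\sigma_f=27$ kHz. The Ramsey envelope is therefore

$$
[1+(2\pi\sigma_ft)^2]^{-1/2}\,e^{-2\pi^2\sigma_m^2t^2},
$$

which falls to $1/e$ at 11 μs. This is about 200 times the measured $T_2^*$. That gain comes from canceling the strain. The gain in $T_1$, and hence the violation of Eq. (4), needs the magnetic field.

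## Discussion

These numbers are predictions, and their main assumption is that Eq. (2) holds down to 1.5 GHz. Reference [4] tested its temperature dependence at a single frequency. Two pessimistic cases indicate the margin at an error of $10^{-4}$:

- If relaxation at 1.5 GHz is ten times faster than Eq. (2) predicts, $\Omega=12$ MHz suffices, and the power ratio is still 250.
- If $\sigma$ is doubled, $\Omega=10.2$ MHz suffices, and the ratio is 350. This $\sigma$ exceeds the value implied by the entire resonance linewidth in Ref. [4].

Most of the gain would be lost if the measured $T_1$ were instead set by a bath with a flat or Ohmic spectrum. A measurement of $T_1$ against axial field would settle this. Equation (4) also assumes a bulk spectrum, so it does not restrict a center inside a phononic band gap.

Tilted fields offer the same frequency with a much weaker magnet. For $\xi=1.02$ and $f_0=1.5$ GHz, the field is 90 mT at 51° from the NV axis. Equations (5) and (7) then give $c=0.20$, a relaxation rate of $27\ \mathrm{s^{-1}}$ within the pair, and $\sigma_f\le1.8$ kHz. However, this transition largely flips the spin, so it is exposed to magnetic noise and to the nitrogen hyperfine interaction. No gate error is claimed for it.

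The scheme also bears on coupling to a superconducting resonator. Reference [4] estimated a single-photon coupling of 0.74 MHz, which is smaller than the 4.2 MHz frequency noise implied by its $T_2^*$. At fixed impedance, the coupling is proportional to frequency. At $f_0=4$ GHz (5.3 T) it would be 0.23 MHz, against $\sigma_f\approx10$ kHz and $\Gamma/2\pi=1.3$ kHz. High-impedance resonators that operate in in-plane fields up to 6 T exist [17].

## Methods

### Estimation of the parameters

The center in Ref. [4] has splitting $\Delta=13.04$ GHz and $|\boldsymbol\epsilon_0|=4.3$ GHz. At zero field, $\sum_a|\langle1|\tau_a|2\rangle|^2=1+(2\lambda/\Delta)^2=1.565$. Setting $1/(4.7\ \mu\mathrm s)=1.565\,A\Delta^3/2$ gives $A$ and $\Gamma_0$.

Reading $T_2^*=54$ ns as the $1/e$ time of a Gaussian decay gives a frequency noise of $\sqrt2/(2\pi T_2^*)=4.2$ MHz. Division by $\partial f/\partial|\boldsymbol\epsilon|=4|\boldsymbol\epsilon_0|/\Delta=1.32$ gives $\sigma=3.2$ MHz. The thirtyfold gain from a single echo [4] supports the quasi-static model. The noise is assumed to be isotropic and unchanged by the DC voltages.

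The linear drive of Ref. [3] gave a Rabi frequency of $3.86\ \mathrm{MHz}/\sqrt{\mu\mathrm W}$. Taking this as the drive amplitude gives $\zeta=2.73\ \mathrm{MHz}/\sqrt{\mu\mathrm W}$, assumed independent of frequency and direction. A linear drive may replace the circular one at twice the power, within the rotating wave approximation.

### Operating conditions

The uncertainty in $l$ places the required field between 6 and 11 T. The value $\sigma_m=10$ kHz corresponds to field noise of 9 μT.

Canceling the strain needs two independent transverse DC fields. The DC susceptibility and geometry of Ref. [3] give about 53 MHz/V, or roughly 80 V for that center. A residual bias $\epsilon_r$ multiplies the bound in Eq. (7) by $\sqrt{1+\epsilon_r^2/\sigma^2}$.

The spin-down state can be heralded optically [2]. The orbital states can be pumped and read out as in Ref. [3], since $f_0$ far exceeds the optical linewidth. Both qubit states have the same spin, so the secular spin hyperfine shift cancels. Any orbital hyperfine shift is assumed to be included in $\sigma_m$ or fixed by preparing the nucleus.

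---

# Supplementary Material

## I. Phonon error at zero magnetic field

### A. Spectral weights

In one spin sector, $H/h=\mathbf q(t)\cdot\boldsymbol\tau$ with $\mathbf q=(\epsilon_x,\epsilon_y,\pm\lambda)$. Let $\mathbf q$ be piecewise continuous with period $t_g$, and let $U(t)$ be the propagator. By Floquet's theorem,

$$
U^\dagger\tau_aU=\mathbf v_a(t)\cdot\boldsymbol\tau,\qquad
\mathbf v_a(t)=\sum_\nu\mathbf v_{a,\nu}e^{-2\pi i\nu t},\qquad a=x,y,
$$

where $\mathbf v_a(t)$ is a real unit vector. Define $p(\nu)=\frac12\sum_a|\mathbf v_{a,\nu}|^2$. Reality gives $p(-\nu)=p(\nu)$, and Parseval's identity gives $\sum_\nu p(\nu)=1$.

In the weak-coupling (Floquet–Markov) master equation [18], the jump operators are $L_{a,\nu}=\sqrt{\gamma(\nu)}\,\mathbf v_{a,\nu}\cdot\boldsymbol\tau$. They are traceless. To first order, the entanglement infidelity after time $t_g$ is therefore $(t_g/2)\sum\operatorname{tr}L^\dagger L$. The average gate infidelity of a qubit is $2/3$ of this, so

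$$
r_{\rm ph}=\frac{2t_g}{3}\sum_{a,\nu}\gamma(\nu)|\mathbf v_{a,\nu}|^2=\frac{t_g}{3}\sum_\nu p(\nu)\Gamma(|\nu|).
$$

The last step uses the symmetry of $p$ and Eq. (2).

The commutator $[\mathbf q\cdot\boldsymbol\tau,\tau_a]=2i(\mathbf q\times\mathbf e_a)\cdot\boldsymbol\tau$ gives $|\dot{\mathbf v}_a|=4\pi|\mathbf q\times\mathbf e_a|$. Hence

$$
|\dot{\mathbf v}_x|^2+|\dot{\mathbf v}_y|^2=16\pi^2(2\lambda^2+|\boldsymbol\epsilon|^2).
$$

By Parseval's identity, the time average of the left side is $8\pi^2\sum_\nu p(\nu)\nu^2$. This proves Eq. (3).

### B. Lower bound

Let $\beta=h/2k_BT$. The partial-fraction expansion of $\coth$ gives

$$
\Gamma(\nu)=\frac A\beta\left[\nu^2+\sum_{n\ge1}\frac{2\beta^2\nu^4}{\beta^2\nu^2+\pi^2n^2}\right].
$$

Every term is convex in $\nu^2$, and $\Gamma(\nu)/\nu^2$ is increasing. Both properties also hold at $T=0$. Write $e=\overline{|\boldsymbol\epsilon|^2}/\lambda^2$. Jensen's inequality and Eq. (3) give

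$$
r_{\rm ph}\ge\frac{t_g}{3}\,\Gamma\!\left(2\lambda\sqrt{1+e/2}\right)\ge\frac{t_g\Gamma_0}{3}\left(1+\frac e2\right). \tag{S1}
$$

The Bloch vector obeys $\dot{\mathbf m}=4\pi\,\mathbf q\times\mathbf m$. Its angle from the static axis changes at a rate of at most $4\pi|\boldsymbol\epsilon-\boldsymbol\epsilon_0|$, and its total speed is at most $4\pi|\mathbf q|$. A flip changes that angle by $\pi$. The Cauchy–Schwarz inequality therefore gives

$$
t_g\ge\frac1{4u}\qquad\text{and}\qquad t_g\ge\frac1{4\lambda\sqrt{1+e}}.
$$

Insert each into Eq. (S1), using $1+e/2\ge\sqrt{1+e}\ge1$. This proves Eq. (4).

### C. Sharpness

Consider a two-level system $(f/2)\tau_z$ under a resonant circular drive. In the rotating frame, $H/h=(\Omega/2)\tau_x$ exactly, with $\Omega=2u$. There $\tau_x$ is constant and $\tau_y$ oscillates at $\Omega$. The weights are thus $1/2$ at $|\nu|=f$ and $1/4$ at each of $|\nu|=f\pm\Omega$. With $t_g=1/(2\Omega)$,

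$$
r_{\rm ph}=\frac{2\Gamma(f)+\Gamma(f+\Omega)+\Gamma(f-\Omega)}{24\Omega}
=\frac{\Gamma(f)}{6\Omega}\left[1+O(\Omega^2/f^2)\right]. \tag{S2}
$$

For $f=2\lambda$, this attains Eq. (4) as $u/\lambda\to0$.

## II. Spectrum of NV⁰ in a magnetic field

### A. Zero strain

Let $\mu=lb_z$. At $\boldsymbol\epsilon=0$, the Hamiltonian separates by $\tau_z=\pm1$ into the blocks

$$
H_\pm=\pm\mu+2(\mathbf b\pm\lambda\hat{\mathbf z})\cdot\mathbf S .
$$

The levels are $\mu\pm R_+$ and $-\mu\pm R_-$. The two lowest are $\mu-R_+$ and $-\mu-R_-$, so $f_0=|R_+-R_--2\mu|$. The definitions of $\xi$ and $\eta$ give

$$
b_z=\lambda\xi\eta,\qquad b^2=\lambda^2(\xi^2+\eta^2-1),\qquad R_+R_-=\lambda^2(\xi^2-\eta^2).
$$

The operators $\tau_{x,y}$ exchange the blocks and leave the spin unchanged. Thus $c^2$ is the squared overlap of the two spin states,

$$
c^2=\frac12\left[1+\frac{b^2-\lambda^2}{R_+R_-}\right].
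$$

Substitution gives Eq. (5).

### B. Arbitrary strain

A rotation generated by $\tau_z$ aligns $\boldsymbol\epsilon$ with $x$. Put $v=|\boldsymbol\epsilon|^2$. The off-diagonal blocks are multiples of the identity, so the characteristic polynomial is

$$
\det[(H_+-E)(H_--E)-v]=E^4+a_2E^2+a_1E+a_0,
$$

with

$$
a_2=-2(\lambda^2+\mu^2+b^2+v),\quad a_1=-8\lambda\mu b_z,\quad a_0=a_0|_{v=0}-2v(b^2-\lambda^2-\mu^2)+v^2 .
$$

Order the levels as $E_1\le\dots\le E_4$. They sum to zero. Define

$$
x=E_4+E_3,\qquad y=E_4+E_2,\qquad z=E_4+E_1 .
$$

Then $f=y-z$ and $x\ge y\ge|z|$. Also $xyz=-a_1=8l\lambda b_z^2\ge0$, so $z\ge0$.

The squares $X=x^2$, $Y=y^2$ and $Z=z^2$ are the roots of the resolvent cubic $Q(t)=t^3+2a_2t^2+(a_2^2-4a_0)t-a_1^2$. The terms in $v^2$ cancel, leaving

$$
Q(t)=Q_0(t)-4v\,t\,(t-4b^2). \tag{S3}
$$

By section II A, the roots of $Q_0$ are $(R_++R_-)^2$, $(R_+-R_-)^2$ and $4\mu^2$.

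For a non-axial field, the triangle inequality gives $R_++R_->2b>R_+-R_-$. Also $\mu<b$. Since $Q(4b^2)$ is nonzero and independent of $v$, no root crosses $4b^2$. Hence $X>4b^2>Y\ge Z$ for all $v$.

While $Y>Z$, the roots are simple, and Eq. (S3) gives $dt/dv=4t(t-4b^2)/Q'(t)$ at each root. It follows that $X$ increases and that

$$
\frac{dy}{dv}=\frac{2yW(Y)}{Y-Z},\qquad \frac{dz}{dv}=-\frac{2zW(Z)}{Y-Z},\qquad W(t)=\frac{4b^2-t}{X-t}.
$$

If $z=0$, it stays zero because $xyz$ is constant, so the second formula still holds. Subtracting the two and multiplying by $2f$ gives

$$
\frac{df^2}{dv}=4\,\frac{yW(Y)+zW(Z)}{y+z}. \tag{S4}
$$

For $0\le t<4b^2$,

$$
0<W(t)\le\frac{4b^2}{X}\le\frac{4b^2}{(R_++R_-)^2}=w .
$$

Thus $f$ increases, and the condition $Y>Z$ persists for all $v$ when $f_0>0$. This proves Eq. (6).

Equation (6) gives $0<df/dv\le2w/f_0$. For independent copies $v$ and $v'$ of the noise,

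$$
\operatorname{Var}f=\tfrac12\big\langle[f(v)-f(v')]^2\big\rangle\le(2w/f_0)^2\operatorname{Var}v .
$$

The Gaussian model has $\operatorname{Var}v=4\sigma^4$ at zero bias, which proves Eq. (7). With a residual bias, $\operatorname{Var}v=4\sigma^2(\sigma^2+\epsilon_r^2)$.

## III. Error of the flip in an axial field

After relabeling the orbital states if necessary, the spin-down Hamiltonian is

$$
H/h=\frac{f_0}{2}\tau_z+\delta\boldsymbol\epsilon\cdot\boldsymbol\tau+u(\cos\phi\,\tau_x+\sin\phi\,\tau_y),
$$

with $\dot\phi=2\pi\nu_d$ and $\nu_d=\langle f\rangle\ge f_0$. Choose $x$ along $\delta\boldsymbol\epsilon$, which only shifts the origin of $\phi$, and write $\delta=|\delta\boldsymbol\epsilon|$. A rotation about $y$ by $\theta$, with $\tan\theta=2\delta/f_0$, diagonalizes the static part:

$$
H/h=\underbrace{\frac f2\tau_z+u(\cos\phi\,\tau_x+\sin\phi\,\tau_y)}_{K_0}
\ \underbrace{-\,u(1-\cos\theta)\cos\phi\,\tau_x}_{K_1}
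\ +\underbrace{u\sin\theta\cos\phi\,\tau_z}_{K_2}.
$$

The gate error is evaluated in this eigenbasis. The tilt of the basis does not accumulate over a sequence of gates. It enters only at preparation and readout, at order $\langle\theta^2\rangle/4\approx10^{-5}$. Magnetic noise is included as an added detuning. Its effect on $\theta$, of relative size $\sigma_m/f_0<10^{-5}$, is dropped.

For $U,V\in SU(2)$, let $D(U,V)=\sqrt{1-|\operatorname{tr}U^\dagger V|^2/4}$. This is the trace distance between their Choi states, so it obeys the triangle inequality. It satisfies $D\le\|U-V\|$, and the average gate infidelity is $\frac23D^2$. Propagators with generators $K$ and $K'$ differ in norm by at most $2\pi\int\|K-K'\|\,dt$. Here $2\pi ut_g=\pi/2$.

**Detuning.** The term $K_0$ is solved exactly in the rotating frame. With $s=(f-\nu_d)/\Omega$, its distance from the ideal flip obeys

$$
D^2=\frac{s^2+\cos^2\!\big(\tfrac\pi2\sqrt{1+s^2}\big)}{1+s^2}\le s^2,
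$$

because $|\cos(\frac\pi2\sqrt{1+s^2})|\le\pi s^2/4\le s^2$.

**Transverse correction.** The term $K_1$ changes the propagator by at most

$$
\frac\pi2(1-\cos\theta)\le\frac{\pi\delta^2}{f_0^2}.
$$

**Longitudinal correction.** The term $K_2$ is removed by the transformation $e^{-i\chi(t)\tau_z}$, where

$$
\chi(t)=2\pi u\sin\theta\int_0^t\cos\phi\,dt',\qquad |\chi|\le\frac{\Omega\sin\theta}{\nu_d}\le\frac{2\Omega\delta}{f_0^2}.
$$

This transformation differs from the identity by at most $|\chi|$, and it changes $K_0$ by at most $2u|\chi|$. The propagator therefore changes by at most $(1+\pi)\max|\chi|$.

Adding the three contributions gives, for every realization of the noise,

$$
D\le|s|+\frac{\pi\delta^2+2(1+\pi)\Omega\delta}{f_0^2}.
$$

Now apply Minkowski's inequality to the noise average, with

$$
\langle s^2\rangle\le\frac{16\sigma^4/f_0^2+\sigma_m^2}{\Omega^2},\qquad \langle\delta^2\rangle=2\sigma^2,\qquad \langle\delta^4\rangle=8\sigma^4 .
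$$

Since $\pi\sqrt8<9$ and $2\sqrt2(1+\pi)<12$, this proves the bound on $r_{\rm st}$ in Eq. (8).

The derivation of Eq. (S2) applies to the spin-down sector with $f=f_0$. Charge noise changes its frequencies and weights at relative order $\sigma^2/f_0^2$. This gives $r_{\rm ph}$ in Eq. (8).
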